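# A short construction of the Bogovskij operator on moving Hölder domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saari and Schwarzacher constructed a right inverse of the divergence on time-dependent Hölder domains, with weighted bounds for its space and time derivatives. We give a shorter proof of a stronger estimate. A rough solution is corrected by the divergence of one explicit antisymmetric matrix. What remains is a truncated Newtonian field plus an integral operator with a smooth kernel. The only inputs beyond calculus are the one-dimensional Hardy inequality and the Calderón–Zygmund inequality for convolutions.

## 1. Setting and result

Let $n\ge2$, let $I$ be a compact interval, and let $\alpha,\beta\in[0,1]$. Let $\Omega\subset I\times\mathbb R^n$ be bounded and relatively open, with nonempty connected slices $\Omega_t$. Let $\Gamma$ be its relative, that is lateral, boundary. Assume that near each point of $\Gamma$, after a rigid motion of space,
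$$\Omega=\{x_n>\psi(t,x')\}.$$
Here $\psi$ is bounded and uniformly continuous on $I\times\mathbb R^{n-1}$, $\alpha$-Hölder in $t$, and $\beta$-Hölder in $x'$. Exponent $0$ imposes no further condition. These are the $C^{\alpha,\beta,\theta}$ domains of [SS], with the two end slices included. The thinness parameter $\theta$ plays no role in the weighted estimates.

Put $d(t,x)=d_t(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega_t)$. Functions are extended by zero outside $\Omega$. For $1<p<\infty$, we write $\|\cdot\|$ for the norm of $L^p(\Omega_t)$. Constants in $\lesssim$ depend neither on $t$ nor on the functions being estimated.

### Previous results

The main theorem of Saari and Schwarzacher [SS, Theorem 3.6] concerns $f\in C^\infty(\Omega)\cap C(\overline\Omega)$ with zero mean on each slice. It asserts that there is a linear operator $B$ with $\operatorname{div}Bf=f$, which preserves smoothness and compact support, and satisfies
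$$\|d^{\beta(b-1)}Bf\|\lesssim\|d^{\Theta b}f\|,\tag{S0}$$
$$\|d^{\beta(b-1)+1}\nabla Bf\|\lesssim\|d^{\Theta b}f\|\qquad(\beta>0),\tag{S1}$$
$$\|d^{\beta(b-1)}\partial_t^mBf\|\lesssim\sum_{l=0}^m\|d^{\Theta b-(m-l)/(\alpha\beta)}\partial_t^lf\|\qquad(\alpha>0).\tag{S2}$$
Here $\Theta=1$ for $b\le0$, and $\Theta\in\{\beta,\beta^2\}$ for certain $b>0$. The theorem also includes asymptotic bounds for time differences and the approximability of $Bf$ by test functions. Theorems 4.1 and 4.5 of [SS] add estimates of higher and negative order.

I know of no other proof for moving Hölder domains. For fixed Hölder domains, first-order estimates are proved in [DMRT] and [LO] by Whitney-type decompositions. The case $m=0$, $k=1$ of (1) below is due to López-García and Ojea [LO]. For uniformly Lipschitz slices there are operators that are locally constant in time [KSS, ČKS]. These lose no weight under time differentiation, but they do not cover $\beta<1$.

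### The theorem

Call $a\in\mathbb R$ *admissible* if $a\le0$ or $a<\beta/p'$.

**Theorem 1.** There are linear operators $B_t$ on $L^1(\Omega_t)$, depending only on $\Omega$, with the following properties. Write $(Bf)(t)=B_t(f(t))$.

1. If $\int g=0$, then $\operatorname{div}B_tg=g$. If $g$ is smooth in $\Omega_t$, so is $B_tg$. If $f\in C_c^\infty(\Omega)$, then $Bf\in C_c^\infty(\Omega;\mathbb R^n)$.

2. Let $a$ be admissible and let $k,m\ge0$, with $m=0$ if $\alpha=0$. Put
$$M_f(t)=\sum_{l=0}^m\|d^{a-(m-l)/\alpha}\partial_t^lf\|,$$
where $0/0=0$. For $f\in C_c^\infty(\Omega)$ and every $t$,
$$\|d^{a-\beta+k}\nabla^k\partial_t^mBf\|\lesssim M_f(t)+\|d^{a-\beta+k}\nabla^{k-1}\partial_t^mf\|.\tag{1}$$
The last term is omitted when $k\le1$.

3. If $m=0$, then (1) holds for all $f\in C^\infty(\Omega)$ for which its right side is finite. The same is true for $m\ge1$ if $M_f$ is locally integrable in time. In that case $\partial_t^mBf$ exists weakly and is represented by (11) below.

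4. If the right side of (1) is finite for all orders up to $k$, then $\partial_t^mBf(t)$ is a limit of fields in $C_c^\infty(\Omega_t)$ in the norm on the left of (1).

### What is new

The proof in [SS] first builds a rough solution by vertical integration and chains of cubes. It then constructs a space-time Whitney covering, splits $f$ into pieces of mean zero, and applies a Bogovskij operator to each piece. Higher derivatives need a second argument, in which the rough solution is differentiated.

We keep the vertical integration and replace the chains by one formula. The covering, the splitting and the local Bogovskij operators are all replaced by the identity in Lemma 3. The rough solution is never differentiated in space, so all $k$ and $m$ are treated at once. The identity is in the spirit of de Rham's regularization homotopy [dR], with the classical truncated Newtonian parametrix as its kernel.

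Estimate (1) is also stronger than (S0)–(S2). For example, the loss per time derivative is $1/\alpha$ instead of $1/(\alpha\beta)$.

Two assertions in the printed statement of [SS, Theorem 3.6] cannot hold for any operator:

- its range of positive $b$ includes values for which $\Theta b$ is not admissible;
- it claims time regularity for data without compact support, with no further hypothesis.

Section 6 gives counterexamples to both. Section 5 deduces everything else in that theorem, together with the higher and negative order estimates.

## 2. A rough solution

First note that $d$ inherits the time regularity of the charts:
$$\sup_x|d_t(x)-d_s(x)|\le\mu(|t-s|),\tag{2}$$
where $\mu(\tau)\to0$ as $\tau\to0$, and $\mu(\tau)=C\tau^\alpha$ if $\alpha>0$.

Indeed, suppose $d_s(x)>d_t(x)$, and choose $y\notin\Omega_t$ with $|x-y|=d_t(x)$. Then $y\in\Omega_s$, so the segment from $(s,y)$ to $(t,y)$ meets the compact set $\Gamma$. For $|t-s|$ small we may therefore work in one of finitely many charts. There $\psi(s,y')<y_n\le\psi(t,y')$, and so
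$$d_s(x)-d_t(x)\le d_s(y)\le\psi(t,y')-\psi(s,y').$$
This proves (2). In particular, the sets $\{d\ge\varepsilon\}$ are compact subsets of $\Omega$.

**Lemma 2.** Each $t_0\in I$ has a neighbourhood $J$ with the following property. There are a constant $c>0$ and a time-independent linear operator $R_J$, bounded on every $W^{k,q}(\mathbb R^n)$, such that for $t\in J$ and $g\in L^1(\Omega_t)$:

- (a) $\operatorname{div}R_Jg=g$ if $\int g=0$;
- (b) if $g=0$ on $\{d_t<\varepsilon\}$, then $R_Jg=0$ on $\{d_t<\min(\varepsilon,c)\}$;
- (c) $\|d^{a-\beta}R_Jg\|\lesssim\|d^ag\|$ for every admissible $a$.

*Proof.* We shrink $J$ finitely many times during the proof.

**Near the boundary.** Take a chart centred at a point of $\partial\Omega_{t_0}$. Choose $\ell$ small, and then $\delta<\ell$ such that $|\psi(t,x')|<\ell$ for $t\in J$ and $|x'|\le\delta$. Put
$$U=B(0,\delta),\qquad Z=\{|x'|\le\delta,\ |x_n|\le2\ell\},\qquad h=x_n-\psi(t,x').$$
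We may assume that the chart contains $J\times B(0,7\ell)$. On $Z$, the function $d_t$ is then the distance to $F=\{x_n\le\psi(t,x')\}$. Hence, on $Z\cap\Omega_t$,
$$d_t\text{ is nondecreasing in }x_n,\qquad h\lesssim d_t^\beta.\tag{3}$$
The first claim holds because downward translations map $F$ into itself. For the second, let $z\in F$ be nearest to $x$. Then
$$h(x)\le x_n-z_n+\psi(t,z')-\psi(t,x')\le d+Cd^\beta.$$

For $g$ supported in $U$, define
$$Hg(x)=\int_{-\infty}^{x_n}g(x',s)\,ds.$$
Put $\nu=0$ if $a\le0$, and $\nu=a/\beta$ otherwise, so that $\nu<1/p'$. If $x,y\in Z\cap\Omega_t$ and $y$ lies vertically below $x$, then (3) gives
$$d(x)^{a-\beta}d(y)^{-a}\lesssim h(x)^{\nu-1}h(y)^{-\nu}.$$
Hardy's inequality says that $u\mapsto h^{\nu-1}\int_0^hs^{-\nu}u(s)\,ds$ is bounded on $L^p(0,\infty)$ for $\nu<1/p'$. Applying it on each vertical line, we get
$$\|d^{a-\beta}Hg\|_{L^p(Z\cap\Omega_t)}\lesssim\|d^ag\|.\tag{4}$$

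Let $\zeta(x_n)$ be smooth, equal to $1$ for $x_n\le\ell$ and to $0$ for $x_n\ge2\ell$. The field $Vg=\zeta\,(Hg)\,e_n$ is supported in $Z$, and
$$\operatorname{div}Vg=g+\zeta'Hg.$$
The error $\zeta'Hg$ is supported in a fixed compact subset of $\Omega_{t_0}$.

Cover $\partial\Omega_{t_0}$ by finitely many such balls $U_i$, $i\ge1$. Choose $\eta_i\in C_c^\infty(U_i)$ and $\eta_0\in C_c^\infty(\Omega_{t_0})$ with sum $1$ near $\overline{\Omega_{t_0}}$. By compactness, the sum is $1$ on $\Omega_t$ for $t\in J$. Define
$$Lg=\eta_0g-\sum_{i\ge1}\zeta_i'H_i(\eta_ig).$$
For $g\in L^1(\Omega_t)$ we have $Lg=g-\sum_{i\ge1}\operatorname{div}V_i(\eta_ig)$, so $\int Lg=\int g$. Moreover, $Lg$ is supported in a fixed compact set $K\subset\Omega_{t_0}$.

**In the interior.** For a polygonal path $\gamma$, put
$$W_\gamma g(x)=\int_0^1g(x-\gamma(s))\,\gamma'(s)\,ds.$$
Then $\operatorname{div}W_\gamma g=g(\cdot-\gamma(0))-g(\cdot-\gamma(1))$.

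Take a finite smooth partition of unity $\xi_j$ on $K$, subordinate to balls $D_j\Subset\Omega_{t_0}$. For $y\in D_j$, let $\gamma_{j,y}$ run straight from $y$ to the centre of $D_j$, and then along a fixed polygon in $\Omega_{t_0}$ to a base point $x_0$. Let $\omega$ be a mollifier with small support. For $g$ supported in $K$, put
$$Pg=\int\omega(z)\,W_{[0,z]}g\,dz+\sum_j\int\xi_j(y)g(y)\,W_{\gamma_{j,y}}\omega\,dy.$$
Then $Pg$ is supported in a fixed compact set $K'\subset\Omega_{t_0}$, and
$$\operatorname{div}Pg=(g-\omega*g)+\Big(\omega*g-\omega(\cdot-x_0)\int g\Big)=g-\omega(\cdot-x_0)\int g.$$
The first term of $P$ is convolution with a finite measure, and the second has a kernel in $C_c^\infty$. So $P$ is bounded on every $W^{k,q}$.

**Conclusion.** Set
$$R_Jg=\sum_{i\ge1}V_i(\eta_ig)+PLg.$$
Then (a) holds by construction. By (2), we may assume $d_t\ge c$ on $K\cup K'$ for $t\in J$. Now (b) follows from the monotonicity in (3), and (c) follows from (4). ∎

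By (3), $d^{-a}\in L^{p'}(\Omega_t)$ for admissible $a$. Thus $\|d^ag\|<\infty$ already implies $g\in L^1$.

Choose a finite smooth partition of unity $\rho_J$ on $I$, subordinate to such neighbourhoods, and put
$$R_t=\sum_J\rho_J(t)R_J.$$
Then $R_t$ satisfies (a), and every $\partial_t^lR_t$ satisfies (b) and (c).

## 3. The correction

### A cutoff at the scale of $d$

Extend $d$ constantly in time beyond $I$. For $r\in2^{\mathbb Z}$, use (2) to choose $\tau_r>0$ such that $|d_t-d_s|\le r/2$ whenever $|t-s|\le\tau_r$. If $\alpha>0$, take $\tau_r=cr^{1/\alpha}$.

Let $\theta_r$ be the indicator function of $\{d>5r\}$, mollified at scale $\tau_r$ in time and $r/2$ in space. Then $\theta_r=0$ where $d\le4r$, and $\theta_r=1$ where $d>6r$. The functions $\varphi_r=\theta_r-\theta_{2r}$ are supported in $\{4r\le d\le12r\}$ and sum to $1$ on $\Omega$.

Fix a radial $\kappa\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and put
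$$\chi(t,x,z)=\sum_r\varphi_r(t,x)\,\kappa(z/r).$$
At most two terms are nonzero at any point. With $d=d(t,x)$, we have
$$\chi=1\ \text{ for }|z|\le\frac d{12},\qquad\chi=0\ \text{ for }|z|\ge\frac d2,\qquad|\partial_t^l\nabla_{x,z}^j\chi|\lesssim d^{-j-l/\alpha}.\tag{5}$$
The $\theta_r$ satisfy the same derivative bounds, uniformly in $r$. If $\alpha=0$, these functions are still smooth, and we use the bounds only for $l=0$.

### The identity

Let $E(z)=z/(|\mathbb S^{n-1}|\,|z|^n)$, so that $\operatorname{div}E=\delta_0$. Suppressing $t$, define for functions $g$ and vector fields $v$
$$Ng(x)=\int\chi(x,z)\,E(z)\,g(x-z)\,dz,$$
$$Sv(x)=\int\Big[\big(\nabla_x\chi\cdot v(x-z)\big)E(z)-\big(E(z)\cdot(\nabla_x\chi+\nabla_z\chi)\big)v(x-z)\Big]dz.$$

**Lemma 3.** If $v,g\in L^1_{\rm loc}(\Omega_t)$ and $\operatorname{div}v=g$, then $\operatorname{div}(Ng+Sv)=g$.

*Proof.* On a compact set, $Ng$ and $Sv$ depend continuously in $L^1$ on the restrictions of $g$ and $v$ to a larger compact subset of $\Omega_t$. By mollification, we may therefore assume that $v$ is smooth. Consider the antisymmetric matrix
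$$A_{ij}(x)=\int\chi(x,z)\big[E_j(z)v_i(x-z)-E_i(z)v_j(x-z)\big]dz.$$
Differentiate under the integral sign. With $v$ and $\nabla v$ evaluated at $x-z$,
$$\sum_j\partial_jA_{ij}=\int\big[(E\cdot\nabla_x\chi)v_i-(\nabla_x\chi\cdot v)E_i\big]dz+\int\chi E\cdot\nabla v_i\,dz-(Ng)_i.$$
Since $\operatorname{div}_z(\chi E)=\delta_0+E\cdot\nabla_z\chi$, the second integral equals $v_i(x)+\int(E\cdot\nabla_z\chi)v_i\,dz$. Therefore
$$(Ng+Sv)_i=v_i-\sum_j\partial_jA_{ij}.$$
Finally, $\sum_{i,j}\partial_i\partial_jA_{ij}=0$ by antisymmetry. ∎

### Bounds for $S$ and $N$

Every derivative of $\chi$ vanishes near the singularity of $E$. The following class records what this gives.

Write $Q\in\mathcal S(\sigma)$ if $Q$ is an integral operator on $\Omega_t$ whose kernel is smooth, vanishes for $|x-y|>\min(d(x),d(y))$, and satisfies
$$|\nabla_{x,y}^jQ(x,y)|\lesssim d(x)^{\sigma-n-j}\qquad(j\ge0).$$
On the support of such a kernel, $d(x)/2\le d(y)\le2d(x)$. So the kernel $d(x)^{s+j}|\nabla_x^jQ(x,y)|\,d(y)^{-s-\sigma}$ has bounded integrals in each variable. By Schur's test,
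$$\|d^{s+j}\nabla^jQg\|\lesssim\|d^{s+\sigma}g\|\qquad(s\in\mathbb R,\ j\ge0).\tag{6}$$
The class is closed under transposition. Composing with $\partial_i$ on either side lowers $\sigma$ by one; on the right, integrate by parts.

By (5), derivatives of $\chi$ are supported where $d/12\le|z|\le d/2$. There $|\nabla^jE|\lesssim d^{1-n-j}$. The commutator $[\partial_i,N]$ is obtained from $N$ by replacing $\chi$ with $\partial_{x_i}\chi$. Hence
$$\partial_t^lS\in\mathcal S(-l/\alpha)\ \ (l\ge0),\qquad\partial_t^lN\in\mathcal S(1-l/\alpha)\ \ (l\ge1),\qquad[\partial_i,N]\in\mathcal S(0),\tag{7}$$
where the time derivatives act on the kernels.

**Lemma 4.** For $g\in C^\infty(\Omega_t)$, $s\in\mathbb R$ and $k\ge0$,
$$\|d^{s+k}\nabla^kNg\|\lesssim\|d^{s+1}g\|+\|d^{s+k}\nabla^{k-1}g\|.$$
The last term is omitted when $k\le1$.

*Proof.* Put $E_r=\kappa(\cdot/r)E$. In $L^p(\mathbb R^n)$,
$$\|E_r*g\|_p\lesssim r\|g\|_p,\qquad\|\nabla(E_r*g)\|_p\lesssim\|g\|_p.\tag{8}$$
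By scaling, it suffices to take $r=1$. The first bound is Young's inequality. For the second, $\nabla E_1$ is the sum of a multiple of $\delta_0$, a test function, and the principal value of $\kappa\nabla E$. This last kernel is $O(|z|^{-n})$, has gradient $O(|z|^{-n-1})$, and has mean zero on spheres. Convolution with such a kernel is bounded on $L^p$ by the Calderón–Zygmund theorem [St, Chapter II].

Now
$$Ng=\sum_r\varphi_r\,(E_r*g),\qquad\partial_iNg=\sum_r\varphi_r\,\partial_i(E_r*g)+[\partial_i,N]g.$$
The $r$-th terms involve only the values of $g$ on $\{r<d<15r\}$. On this layer $d\approx r$, and the layers have bounded overlap. Summing $p$-th powers of (8), and using (6) for the commutator, proves the cases $k=0,1$.

For $k\ge2$, commute the derivatives with $N$ one at a time. By (7),
$$\nabla^{k-1}N-N\nabla^{k-1}\in\mathcal S(2-k).$$
Apply (6) with $j=1$ to this difference, and apply the case $k=1$ to $\nabla^{k-1}g$. ∎

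## 4. Proof of Theorem 1

Define
$$\boxed{B_t=N_t+S_tR_t.}$$

**Part 1.** The identity $\operatorname{div}B_tg=g$ follows from Lemmas 2(a) and 3. The operator $N$ preserves smoothness, by differentiation under the integral, and $S$ has a smooth kernel. So $B_tg$ is smooth when $g$ is.

If $f\in C_c^\infty(\Omega)$, then $Rf\in C_c^\infty(\Omega)$ by Lemma 2. Hence $Bf$ is smooth in $(t,x)$. At a point $x$, the operators $N$ and $S$ use only points $y$ with $d(y)\le\frac32d(x)$. So $Bf$ vanishes wherever $d$ is small enough.

**Part 2.** Put $s=a-\beta$, so that $d^{s+1}\lesssim d^a$. Lemma 4, (6), (7) and Lemma 2(c) give
$$\|d^{s+k}\nabla^kB_tg\|\lesssim\|d^ag\|+\|d^{s+k}\nabla^{k-1}g\|,\tag{9}$$
without the last term if $k\le1$. Let
$$B^{(l)}=\partial_t^lN+\sum_{i=0}^l\binom li(\partial_t^iS)(\partial_t^{l-i}R).$$
For $l\ge1$, use (6) and (7), and then Lemma 2(c) with the admissible exponent $a-l/\alpha$:
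$$\|d^{s+k}\nabla^kB^{(l)}g\|\lesssim\|d^{s+1-l/\alpha}g\|+\sum_{i=0}^l\|d^{s-l/\alpha}(\partial_t^iR)g\|\lesssim\|d^{a-l/\alpha}g\|.\tag{10}$$
For $f\in C_c^\infty(\Omega)$, Leibniz's rule reads
$$\partial_t^mBf=\sum_{l=0}^m\binom mlB^{(m-l)}\partial_t^lf.\tag{11}$$
Together, (9)–(11) prove (1).

**Part 3.** Estimates (9) and (10) use neither compact support nor zero mean. It remains to justify (11) when $m\ge1$ and $M_f$ is locally integrable.

The functions $f_r=\theta_rf$ belong to $C_c^\infty(\Omega)$, and
$$|\partial_t^l(f-f_r)|\lesssim\mathbf 1_{\{d\le6r\}}\sum_{i\le l}d^{-(l-i)/\alpha}|\partial_t^if|.$$
By dominated convergence, $M_{f-f_r}\to0$ in $L^1_{\rm loc}$ as $r\to0$. By (9) and (10) with $k=0$, both $Bf_r$ and the right side of (11) for $f_r$ converge in $L^1_{\rm loc}(\Omega)$ to the corresponding expressions for $f$. So (11) holds weakly.

**Part 4.** Let $u=\partial_t^mBf(t)$, which is smooth in $\Omega_t$. By (1), $d^{s+j}\nabla^ju\in L^p$ for all $j\le k$. The fields $\theta_ru$ belong to $C_c^\infty(\Omega_t)$, and
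$$d^{s+k}|\nabla^k(u-\theta_ru)|\lesssim\mathbf 1_{\{d\le6r\}}\sum_{j\le k}d^{s+j}|\nabla^ju|.$$
The right side tends to zero in $L^p$. ∎

## 5. Recovering the results of Saari and Schwarzacher

**The main theorem.** Take $a=\Theta b$, assumed admissible. In every case $\Theta b\le\beta b$. Since $d$ is bounded,
$$d^{\beta(b-1)}\lesssim d^{a-\beta},\qquad d^{-1/\alpha}\lesssim d^{-1/(\alpha\beta)}.$$
So (1) with $k\le1$ implies (S0)–(S2). Part 4 gives the approximation statement.

The estimates for the time differences $\Delta_hBf$ in [SS, Theorems 3.6 and 4.1] concern compactly supported $f$, and allow an error $o(1)$ depending on $f$. Since $Bf\in C_c^\infty(\Omega)$, their left sides are $O(|h|)$, uniformly in $t$. This holds even when $\alpha=0$.

**Higher order.** Apply (1) with $k+1$ space derivatives and $a=-k$:
$$\|d^{1-\beta}\nabla^{k+1}\partial_t^mBf\|\lesssim\|d^{1-\beta}\nabla^k\partial_t^mf\|+\sum_{l\le m}\|d^{-k-(m-l)/\alpha}\partial_t^lf\|.$$
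This implies [SS, Theorem 4.1], which has the same left side and the larger right side
$$\sum_{j\le k}\sum_{l\le m}\|d^{(j-k)/\beta-(m-l)/(\alpha\beta)}\nabla^j\partial_t^lf\|.$$
Theorems 1.1–1.4 of [SS] follow as they do there. Apply Hölder's inequality on the left. For Theorems 1.1 and 1.4, also apply the Hardy inequality of $\Omega_t$ a total of $k$ times on the right.

**Negative order.** Fix $k\ge1$. For smooth functions on $\Omega_t$, with no boundary condition, put
$$\|u\|_{X_\sigma}=\sum_{j\le k}\|d^\sigma\nabla^ju\|_{p'},\qquad\|w\|_Y=\sum_{j<k}\|d^{j-k+\beta}\nabla^jw\|_{p'}.$$
For $f$ as in Theorem 1 with $a=0$, we claim that
$$\|\partial_t^mBf\|_{Y^*}\lesssim\sum_{l\le m}\|\partial_t^{m-l}f\|_{X_{l/\alpha}^*}.$$
This is the estimate of [SS, Theorem 4.5], again with $1/\alpha$ in place of $1/(\alpha\beta)$. By (11) and Fubini's theorem, it suffices to prove
$$\|(B^{(l)})^*w\|_{X_{l/\alpha}}\lesssim\|w\|_Y.$$

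The adjoint $H^*u(y)=\int_0^\infty u(y+se_n)\,ds$ commutes with derivatives. For $\sigma\ge0$ and $u$ vanishing on $\{x_n\ge2\ell\}$, the dual of (4) with $a=-\sigma$ is
$$\|d^\sigma H^*u\|_{L^{p'}(U\cap\Omega_t)}\lesssim\|d^{\sigma+\beta}u\|_{L^{p'}(Z\cap\Omega_t)}.$$
The operator $P^*$ is bounded on $W^{k,p'}$, and it enters only where $d\approx1$. Therefore $R_J^*:X_{\sigma+\beta}\to X_\sigma$ is bounded.

By (6) and (7),
$$\|(\partial_t^iS)^*w\|_{X_{l/\alpha+\beta}}\lesssim\|d^{\beta-k}w\|_{p'}\quad(i\le l),$$
$$\|(\partial_t^lN)^*w\|_{X_{l/\alpha}}\lesssim\|d^{1-k}w\|_{p'}\quad(l\ge1).$$
Both right sides are $\lesssim\|w\|_Y$.

It remains to treat $N^*$. For each component, $N_i+N_i^*$ has the kernel
$$\big(\chi(x,x-y)-\chi(y,y-x)\big)E_i(x-y),$$
so it belongs to $\mathcal S(1)$ by (5). Thus Lemma 4 also holds for $N^*$. Applying it with $j$ derivatives and $s=-j$, for each $j\le k$, gives $\|N^*w\|_{X_0}\lesssim\|w\|_Y$. This proves the claim.

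## 6. The two restrictions cannot be dropped

In both examples $\Omega=I\times G$, where $G$ is a shell with two boundary components. Let $G_1,G_2\subset G$ be one-sided neighbourhoods of these components, with disjoint closures. Let $\Phi$ be smooth, equal to $1$ on $G_1$ and to $0$ on $G_2$. Then $\nabla\Phi$ has compact support in $G$.

If $\operatorname{div}u=g\in L^1(G)$ and $u/d\in L^1(G)$, then
$$\int g\,\Phi=-\int u\cdot\nabla\Phi.\tag{12}$$
To see this, test the equation with $\theta_r\Phi$ and let $r\to0$.

### The range of $a$ is optimal

For $\beta=0$, every exponent $\Theta b$ in [SS] is admissible, so let $\beta>0$. We first choose $G$ so that
$$|\{x\in G_i:d(x)\le r\}|\gtrsim r^\beta\qquad(i=1,2,\ r\text{ small}).\tag{13}$$

For $\beta=1$, take a spherical shell. For $\beta<1$, let $G$ lie locally above a graph $x_n=\psi(x_1)$ somewhere on each boundary component, where
$$\psi(s)=\sum_{j\ge1}\lambda^{-j\beta}\sin(\lambda^js)$$
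and $\lambda$ is large. This function is $\beta$-Hölder, and its oscillation on every short interval of length $r$ is $\gtrsim r^\beta$ [F, Example 11.3]. Over such an interval, the region between the graph and its maximum height has area $\gtrsim r^{1+\beta}$, by Hölder continuity near the minimum. On that region $d\le r$. Summing over the intervals gives (13).

By (13), $d^{-\beta}\notin L^1(G_i)$. If $a\ge\beta/p'$, it follows that $d^{-a}\notin L^{p'}(G_i)$. By duality, there are $g_i\in C_c^\infty(G_i)$ with $\int g_i=1$ and $\|d^ag_i\|$ arbitrarily small.

By (12), however, every compactly supported solution of $\operatorname{div}u=g_1-g_2$ satisfies $1\lesssim\|d^\sigma u\|$, for any fixed $\sigma$. Multiplying the data by a cutoff in time, we see that no operator preserving compact supports satisfies (S0) on this domain when $\Theta b\ge\beta/p'$.

The printed range in [SS] includes such values, for instance $\beta=1$, $p=2$, $b=3/4$.

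### Time regularity needs a hypothesis when the support is not compact

Let $G$ be a spherical shell and $I=[-1,1]$. Choose $g_j\in C_c^\infty(G)$ with supports tending to $\partial G$, such that
$$|g_j|\le1,\qquad\int g_j=0,\qquad 0<m_j:=\int g_j\Phi<1.$$
Then $m_j\to0$. Choose nonnegative $c_j\in C_c^\infty((0,m_j^3))$ with disjoint supports and $\max c_j=m_j$. Put
$$f(t,x)=\sum_jc_j(t)g_j(x).$$
Then $f\in C^\infty(\Omega)\cap C(\overline\Omega)$, and its slice means vanish. Each $\partial_t^lf(t,\cdot)$ has compact support in $G$, so the right sides of (S0)–(S2) are finite at every time.

Suppose that $\operatorname{div}u=f$ and that $u$ satisfies (S0) with $\beta=1$ and $b=0$. By (12),
$$-\int u(t)\cdot\nabla\Phi=\sum_jm_jc_j(t).$$
The right side vanishes at $t=0$ and takes the value $m_j^2$ somewhere in $(0,m_j^3)$. It is therefore not differentiable at $0$. So $u$ is not smooth in $\Omega$, and $\partial_tu(0)$ does not exist even as a distribution on $G$.
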